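# Integer optimal control with total variation regularization: global optimization in polynomial time, and stationarity without integer programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize a smooth, possibly nonconvex functional plus the total variation over functions that take finitely many values. On cubes of dimension $2\le d\le7$, we show that for fixed problem constants an $\varepsilon$-global minimizer can be computed in time polynomial in $1/\varepsilon$. The exponent is polynomial in the inverse regularization weight, and some such growth is necessary. In every dimension and on every Lipschitz domain, we give a descent method with convex subproblems that reaches $\varepsilon$-stationarity in $O(\varepsilon^{-2})$ iterations. Finally, we show that the reset-free trust-region method, whose convergence Manns proved for $d=1$, can converge to a nonstationary point for $d=2$.

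## 1. Problem and results

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain and let $W\subset\mathbb R$ be finite. We study
$$\min_{w\in X}\ J(w):=F(w)+\alpha\,\mathrm{TV}(w),\qquad X:=\{w\in BV(\Omega):w\in W\text{ a.e.}\},$$
where TV is the exact, isotropic total variation. After rescaling, $|\Omega|=1$, $\alpha=1$, $\min W=0$ and $\max W=1$. We write $\|\cdot\|$ for the $L^1(\Omega)$ norm and $P$ for perimeter relative to $\Omega$.

Let $a_1,\dots,a_m$ be the gaps between consecutive elements of $W$, so $\sum a_i=1$. Each $w\in X$ equals $\sum a_i\chi_{E_i(w)}$ with nested *level sets* $E_1(w)\supset\dots\supset E_m(w)$, and
$$\mathrm{TV}(w)=\sum a_iP(E_i(w)),\qquad\|v-w\|=\sum a_i|E_i(v)\triangle E_i(w)|.$$

**Assumption (A).** There are a constant $L\ge2$ and functions $\nabla F(w)$ on $\Omega$ such that, for all $v,w\in X$,
$$\|\nabla F(w)\|_\infty\le L,\qquad\operatorname{Lip}\nabla F(w)\le L,\qquad\|\nabla F(v)-\nabla F(w)\|_\infty\le L\|v-w\|,$$
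$$\Big|F(v)-F(w)-\int\nabla F(w)(v-w)\Big|\le\frac L2\|v-w\|^2.$$

This is the setting of Manns [16, Assumption 3.1, $p=\infty$], with the bounds imposed on all of $X$. No convexity is assumed. In terms of the original problem, $L$ is proportional to $1/\alpha$. An example is $F(w)=\frac12\|(1-\Delta)^{-1}w-y_0\|_{L^2}^2$ with $y_0\in L^\infty$, on a cube of dimension at most three, with Dirichlet or Neumann conditions. Since $F$ is $2L$-Lipschitz on $X$, a global minimizer exists.

The first variation of $J$ along $\xi\in C_c^\infty(\Omega;\mathbb R^d)$ is
$$\delta J(w)[\xi]=\sum a_i\int_{\partial^*E_i(w)}\big(\operatorname{div}\xi-\nu\cdot D\xi\,\nu+\nabla F(w)\,\xi\cdot\nu\big)\,d\mathcal H^{d-1},$$
where $\nu$ is the outer normal. As in [17], $w$ is *stationary* if $\delta J(w)=0$. We measure stationarity by
$$\operatorname{crit}(w):=\sup\Big\{\delta J(w)[\xi]:\int|\xi|^2\,d|Dw|\le1\Big\}.$$
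This is the $L^2$ norm, on the interfaces, of mean curvature plus $\nabla F(w)$.

### 1.2 What was known

The standard method is the trust-region algorithm SLIP of Leyffer and Manns [13]. It minimizes $\int\nabla F(w_n)w+\mathrm{TV}(w)$ over $w\in X$ with $\|w-w_n\|\le\Delta_n$. The step is accepted if the actual reduction is at least $\sigma$ times the predicted one. Otherwise the radius is halved.

* **Convergence.** If the radius is reset after each accepted step, accumulation points are stationary. This is due to [13] for $d=1$ and to Manns and Schiemann [17] for $d\ge2$. Manns [16] replaced the reset by $\Delta_{n+1}=\min\{2\Delta_n,\Delta_{\max}\}$ under abstract hypotheses, which he verified for $d=1$. These results give no iteration bounds.
* **Subproblems.** For $d=1$ they can be solved by dynamic programming [19, 22]. For $d=2$ they are integer programs that are conjectured to be strongly NP-hard [18]. As of August 2026 no efficient solver was known [4], and the most scalable methods solve the integer programs on patches [3, 4].
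* **Global optimization.** There are branch-and-bound methods for switching in time [6], dual bounds in several dimensions [21], and complete search in Hilbert space [12]. Graph cuts have been used for convex problems without the integrality constraint [7]. For our problem with $d\ge2$, I know of no earlier guarantee better than exhaustive search, which is exponential in a power of $1/\varepsilon$.

### 1.3 New results

A *query* at a polyhedral $w\in X$ returns $F(w)$ and $\nabla F(w)$. Point evaluations of $\nabla F(w)$, real arithmetic, square roots and comparisons have unit cost.

Constants $c$ and $C_\Omega$ depend only on $\Omega$. The letters $C$ and $C_1$ denote numbers bounded by a polynomial in $L$ that depends only on $\Omega$.

**Theorem 1 (global optimization).** Let $\Omega=(0,1)^d$ with $2\le d\le7$.

(a) There are a polynomial $p$, depending only on $d$, and a deterministic algorithm with the following property. Given $W$, $L$ and $\varepsilon\in(0,\frac12]$, for every $F$ satisfying (A) it returns a polyhedral $w\in X$ with
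$$J(w)\le\min_XJ+\varepsilon,$$
using at most $\varepsilon^{-m\,p(L)}$ queries and operations.

(b) For $W=\{0,1\}$ and large $L$, every deterministic algorithm with this accuracy needs at least $\varepsilon^{-c\sqrt L}$ queries in the worst case, for all sufficiently small $\varepsilon$.

For the second result, define the truncated signed distances
$$b_E:=T\big(\operatorname{dist}(\cdot,E)-\operatorname{dist}(\cdot,\Omega\setminus E)\big),\qquad\varphi_E:=T(\kappa b_E).$$
Here $T$ is truncation to $[-1,1]$, distances ignore null sets, and $\kappa=C_\Omega L$ is fixed in Section 2. Put
$$h_i[w]:=\nabla F(w)+2L\,\varphi_{E_i(w)}.$$

**Theorem 2 (stationarity from convex subproblems).**

(a) Let $\Omega$ be any bounded Lipschitz domain and let $w_0\in X$. Choose $w_{n+1}\in X$ such that
$$E_i(w_{n+1})\ \text{ minimizes }\ P(E)+\int_Eh_i[w_n],\qquad i=1,\dots,m.$$
Such a choice exists and is obtained from $m$ convex problems. Then $J(w_n)$ is nonincreasing for $n\ge1$, and
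$$\sum_{n\ge2}\operatorname{crit}(w_n)^2\le C.$$
In particular, for $\varepsilon\le1$ an iterate with $\operatorname{crit}\le\varepsilon$ occurs within $C\varepsilon^{-2}$ steps. Accumulation points in $L^1$ exist. Each is stationary and is a strict $BV$ limit of a subsequence.

(b) Let $\Omega=(0,1)^d$ with any $d\ge2$, and let $\varepsilon\le1$. With $C\varepsilon^{-2}$ queries and $m\cdot\mathrm{poly}(L/\varepsilon)$ operations, one can compute a grid function $u\in X$ such that some $v\in X$ satisfies $\|u-v\|\le\varepsilon^2$ and $\operatorname{crit}(v)\le\varepsilon$. The degree of the polynomial depends only on $d$.

Part (b) involves a nearby point $v$ because the interfaces of grid functions have corners.

**Theorem 3 (SLIP without reset fails in the plane).** For every $\sigma\in(0,1)$ and $\Delta_{\max}\in(0,\infty]$ there is an instance on a rectangle, with $W=\{0,1\}$ and a smooth convex $F$ satisfying (A), that has the following property. For suitable $w_0$ and $\Delta_0$, the reset-free algorithm of [16] converges in $L^1$ to a nonstationary point, whichever exact subproblem minimizers it selects.

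Theorem 1 is a complexity result. Its constants are not explicit, and I make no claim that its algorithm is practical. The restriction $d\le7$ comes from the regularity theory of minimal surfaces, and the cube lets us treat the boundary by reflection.

### 1.4 Method and credit

Suppose the optimal interfaces are known up to distance $r$. We show that one step of the method in Theorem 2 turns the error into a function whose size *and Lipschitz constant* are $O(r)$. Such a function can be guessed to within $r/8$ from a list whose length does not depend on $r$. A search tree of bounded degree and depth $O(\log(1/\varepsilon))$ therefore suffices.

This covering argument is modelled on the construction of exponential attractors [8]. The signed-distance penalty comes from Almgren, Taylor and Wang [1] and Luckhaus and Sturzenhecker [14], and estimate (5) adapts an argument of [14]. Gorelick, Schmidt and Boykov [10] used such a penalty with graph cuts in image segmentation. The graph in Lemma 3 follows Boykov and Kolmogorov [5]. The lower bound is a resisting-oracle argument [20]. Standard facts about $BV$ are taken from [2, 15].

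## 2. Linear subproblems

For $h\in L^\infty(\Omega)$ put $\mathcal E_h(E)=P(E)+\int_Eh$. We say that $E$ *solves* $h$ if it minimizes $\mathcal E_h$. Solutions exist by compactness. By the coarea formula,
$$\min\mathcal E_h=\min\Big\{\mathrm{TV}(u)+\int hu:\ 0\le u\le1\Big\},\tag{1}$$
and almost every superlevel set of a minimizer of this convex problem solves $h$.

**Lemma 1.** If $h_1\le\dots\le h_m$ and $E_i$ solves $h_i$, then $E_1\cap\dots\cap E_i$ also solves $h_i$. Consequently, $w$ minimizes $\sum a_i\mathcal E_{h_i}(E_i(w))$ over $X$ if and only if each $E_i(w)$ solves $h_i$.

*Proof.* For $h\le k$, submodularity of the perimeter gives
$$\mathcal E_h(E\cup E')+\mathcal E_k(E\cap E')\le\mathcal E_h(E)+\mathcal E_k(E').$$
Thus if $E$ solves $h$ and $E'$ solves $k$, then $E\cap E'$ solves $k$. Induction gives the first claim. Hence all $m$ minima are attained by a single element of $X$, which gives the second. ∎

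The function $b_E$ is 2-Lipschitz and decreases as $E$ grows. So the $h_i[w]$ are ordered, Lipschitz and bounded by $3L$, and the iteration in Theorem 2(a) is well defined.

**Lemma 2.** Let $E$ solve $h$, where $\|h\|_\infty\le\Lambda$ and $\Lambda\ge1$. Then $P(E)\le\Lambda$, and:

1. $P(E;B_r(x)\cap\Omega)\le C_\Omega(1+\Lambda r)r^{d-1}$ for all $x$ and $r$.
2. If $\operatorname{dist}(x,E)=0$ and $r\le c/\Lambda$, then $|E\cap B_r(x)|\ge cr^d$. The same holds for $\Omega\setminus E$.
3. $|\{|b_E|<t\}|\le C_\Omega\Lambda t$ for all $t>0$.

*Proof.* Comparison with $\emptyset$ gives $P(E)\le\Lambda$. Put $\mu(r)=|E\cap B_r(x)|$. Comparison with $E\setminus B_r(x)$ gives $P(E;B_r(x)\cap\Omega)\le\mu'(r)+\Lambda\mu(r)$ for a.e. $r$. This proves 1.

For small $r$, the relative isoperimetric inequality in $\Omega$ now gives
$$c\mu^{1-1/d}\le P(E\cap B_r(x))\le2\mu'+\Lambda\mu.$$
For $r\le c/\Lambda$ the last term can be absorbed, and integration proves 2. The complement solves $-h$.

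For 3 we may assume $t\le c/\Lambda$, since $|\Omega|=1$. Extend $\chi_E$ to $u\in BV(\mathbb R^d)$ with $|Du|(\mathbb R^d)\le C_\Omega\Lambda$. If $|b_E(x)|<t$, then by 2 both $E$ and $\Omega\setminus E$ occupy volume at least $ct^d$ in $B_{2t}(x)$. Poincaré's inequality gives $|Du|(B_{2t}(x))\ge ct^{d-1}$. Integrating over these $x$ yields $ct^{d-1}|\{|b_E|<t\}|\le C_\Omega\Lambda t^d$. ∎

On the cube, an *$\ell$-pixel* is a dyadic cube of side $\ell$. We extend sets and functions from the cube to $\mathbb R^d$ by repeated even reflection. This creates no perimeter on the faces and commutes with taking signed distances.

**Lemma 3 (solution by minimum cuts).** Let $\Omega=(0,1)^d$ and let $\ell\le1$ be dyadic. Let $h_1\le\dots\le h_m$ satisfy $\|h_i\|_\infty+\operatorname{Lip}h_i\le H$, where $H\ge1$. In $m\cdot\mathrm{poly}(H/\ell)$ operations one can compute nested unions $U_i$ of $\ell$-pixels with the following property.

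There are functions $\tilde h_i$ with $\|\tilde h_i-h_i\|_\infty\le\ell$, and nested solutions $E_i$ of $\tilde h_i$, such that $\chi_{U_i}=\chi_{E_i}$ on every $\ell$-pixel on which $\chi_{E_i}$ is a.e. constant.

*Proof.* In this proof, $O(\cdot)$ hides constants depending only on $d$. Let $R$ be a large power of two, and put
$$\tau=R^{-2d-6},\qquad t=R^{-d-2},\qquad Z=\mathbb Z^d\cap B_R(0),\qquad\beta=R^{d+1}\int_{B_1(0)}|y_1|\,dy.$$
A Riemann sum gives $\beta^{-1}\sum_{z\in Z}|z\cdot q|=(1+O(1/R))|q|$ uniformly in $q\in\mathbb R^d$. Define
$$P_\tau(u)=\frac1{2^d\beta\tau}\sum_{z\in Z}\int_{(0,2)^d}|u(x+\tau z)-u(x)|\,dx.$$
Then $P_\tau\le(1+O(1/R))\mathrm{TV}$. Neither mollification nor averaging over $\tau$-pixels increases $P_\tau$, since both contract $L^1$ and commute with the shifts.

Let $\bar h_i$ be $h_i$ sampled at the centres of the $\tau$-pixels. Let $V_i$ minimize $P_\tau(\chi_V)+\int_V\bar h_i$ over unions $V$ of $\tau$-pixels. This is a minimum cut problem with $\tau^{-d}$ nonterminal vertices. Cut functions are submodular, so we can make the $V_i$ nested as in Lemma 1.

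Drop the index $i$. Comparison with $\emptyset$ gives $P_\tau(\chi_V)\le H$. By the discrete coarea formula, $\chi_V$ is also optimal among $[0,1]$-valued pixel functions. Comparison with the pixel average of a solution of $h$ gives
$$P_\tau(\chi_V)+\int_Vh\le\min\mathcal E_h+O(H/R).$$

Let $u$ be a radial mollification of $\chi_V$ at scale $t$. Since $\|D^2u\|_\infty=O(t^{-2})$, Taylor's formula gives
$$(1-O(1/R))\mathrm{TV}(u)\le P_\tau(u)+O(R\tau/t^2)\le P_\tau(\chi_V)+O(1/R).$$
Keeping only the coordinate vectors in $Z$ shows that $\mathrm{TV}(\chi_V)\le\beta P_\tau(\chi_V)$. Hence $\|u-\chi_V\|=O(t\beta H)=O(H/R)$, and
$$\mathrm{TV}(u)+\int hu\le\min\mathcal E_h+O(H^2/R).$$

Set $\tilde h_i=h_i+\ell(1-2\chi_{V_i})$. These functions are ordered, so they have nested solutions $E_i$. By (1) applied to $\tilde h$,
$$\mathcal E_h(E)+\ell|E\triangle V|\le\mathrm{TV}(u)+\int hu+\ell\|u-\chi_V\|.$$
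Thus $|E\triangle V|=O(H^2/(R\ell))$. This is less than $\ell^d/2$ for a suitable $R=O(H^2\ell^{-d-1})$. Let $U_i$ be the union of the $\ell$-pixels that are more than half filled by $V_i$. ∎

**Choice of $\kappa$.** Suppose in Lemma 3 that $\|\tilde h\|_\infty\le4L$. Then $U\triangle E$ lies in $\{|b_E|\le C_\Omega\ell\}$. So do any two adjacent pixels separated by a face of $\partial U$. Lemma 2 therefore gives
$$|U\triangle E|\le C\ell,\tag{2}$$
and shows that there are at most $C_\Omega L\ell^{1-d}$ such faces. It follows that $|\{|b_U|<t\}|\le C_\Omega Lt$. For $t\le\ell$ this follows by counting faces, and for $t>\ell$ from $\{|b_U|<t\}\subset\{|b_E|<C_\Omega t\}$.

Call a set $S$ *tame* if $|\{|b_S|<t\}|\le\kappa t$ for all $t>0$. Call $w\in X$ tame if its level sets are. We fix $\kappa=C_\Omega L\ge1$ so large that all solutions with $\|h\|_\infty\le4L$ are tame, and on the cube so are the corresponding sets $U$.

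## 3. Proof of Theorem 2

If $S$ is tame, then $|\{|\varphi_S|<t\}|\le t$ for all $t>0$. Hence, for every measurable $A\subset\Omega$,
$$\int_A|\varphi_S|\ge\int_0^{|A|}(|A|-t)\,dt=\tfrac12|A|^2.\tag{3}$$
Define
$$D(v,w):=\sum a_i\int_{E_i(v)\triangle E_i(w)}|\varphi_{E_i(w)}|=\sum a_i\int(\chi_{E_i(v)}-\chi_{E_i(w)})\varphi_{E_i(w)}.$$
For tame $w$, (3) and Jensen's inequality give $\|v-w\|^2\le2D(v,w)$. By (A),
$$J(v)\le F(w)+\int\nabla F(w)(v-w)+\mathrm{TV}(v)+L\,D(v,w).\tag{4}$$
The point is that the Taylor remainder is now bounded by a term that is affine in the indicator functions of the level sets of $v$.

**Lemma 4.** Let $w$ be tame and let $0\le\ell\le1$. Suppose that each $E_i(v)$ solves some $\tilde h_i$ with $\|\tilde h_i-h_i[w]\|_\infty\le\ell$. Then $v$ is tame, and for every $z\in X$,
$$J(v)+L\,D(v,w)\le J(z)+3L\|z-w\|+\ell,\qquad\operatorname{crit}(v)^2\le C\big(D(v,w)+\ell^2\big).$$

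*Proof.* Tameness follows from $\|\tilde h_i\|_\infty\le4L$. The functional
$$Q(z)=F(w)+\int\nabla F(w)(z-w)+\mathrm{TV}(z)+2L\,D(z,w)$$
equals $\sum a_i\mathcal E_{h_i[w]}(E_i(z))$ up to a constant. Hence $Q(v)\le Q(z)+\ell$. By (4), $Q(v)\ge J(v)+LD(v,w)$. By (A) and $|\varphi|\le1$, $Q(z)\le J(z)+3L\|z-w\|$. This proves the first inequality.

Fix $i$ and write $E=E_i(v)$, $S=E_i(w)$, $\varphi=\varphi_S$. The set $E$ minimizes $\mathcal E_{h_i[w]}(\cdot)+\ell|\cdot\triangle E|$. The flow $\Phi_t$ of $\xi$ satisfies
$$|\Phi_t(E)\triangle E|\le(|t|+o(t))\int_{\partial^*E}|\xi|\,d\mathcal H^{d-1},$$
by the chain rule for smooth functions and strict approximation. So the first variation of $\mathcal E_{h_i[w]}$ at $E$ is at most $\ell\int_{\partial^*E}|\xi|$ in absolute value. Summing over $i$ gives
$$|\delta J(v)[\xi]|\le\sum a_i\int_{\partial^*E_i(v)}\big(L\|v-w\|+2L|\varphi_{E_i(w)}|+\ell\big)|\xi|\,d\mathcal H^{d-1}.$$
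Since $\mathrm{TV}(v)\le4L$ and $\|v-w\|^2\le2D(v,w)$, it remains to prove
$$\int_{\Omega\cap\partial^*E}\varphi^2\,d\mathcal H^{d-1}\le C\int_{E\triangle S}|\varphi|.\tag{5}$$

Choose $K\le C$ with $K\ge\operatorname{Lip}\varphi$ such that Lemma 2(2) applies to radii up to $1/K$. For $x\in\Omega\cap\partial^*E$ with $t=|\varphi(x)|>0$, put $r=t/(2K)$. On $B_r(x)\cap\Omega$, the function $\varphi$ has one sign and $|\varphi|\ge t/2$. So this set lies in $S$ or in its complement, and Lemma 2(2) gives $|(E\triangle S)\cap B_r(x)|\ge cr^d$.

On $B_{5r}(x)\cap\Omega$ we have $|\varphi|\le4t$. By Lemma 2(1),
$$\int_{B_{5r}(x)\cap\Omega\cap\partial^*E}\varphi^2\le Ct^2r^{d-1}\le Ctr^d\le C\int_{(E\triangle S)\cap B_r(x)}|\varphi|.$$
Vitali's covering lemma now gives (5). ∎

**Proof of Theorem 2(a).** For $n\ge1$ the iterate $w_n$ is tame and $\mathrm{TV}(w_n)\le3L$. In particular $J(w_1)-\min J\le5L$. Lemma 4 with $\ell=0$ and $z=w=w_n$ gives
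$$\operatorname{crit}(w_{n+1})^2\le C\big(J(w_n)-J(w_{n+1})\big).$$
This proves monotonicity, and summing proves the stated bound.

Accumulation points exist by $BV$ compactness. Suppose $w_{n_k}\to\bar w$ in $L^1$. Minimality gives
$$P(E_i(w_{n_k}))\le P(E_i(\bar w))+3L|E_i(w_{n_k})\triangle E_i(\bar w)|.$$
Together with lower semicontinuity, this shows that every level set converges strictly. Also $\nabla F(w_{n_k})\to\nabla F(\bar w)$ uniformly. Reshetnyak's continuity theorem gives $\delta J(\bar w)[\xi]=\lim\delta J(w_{n_k})[\xi]=0$. ∎

**Proof of Theorem 2(b).** Start from $u_0=0$ and apply Lemma 3 to the $h_i[u_n]$. Let $u_{n+1}$ have the computed level sets $U_i$, and let $v_{n+1}$ have the level sets $E_i$. All these functions are tame, and $\|u_n-v_n\|\le C\ell$ by (2). Lemma 4 with $w=u_n$ and $z=v_n$ gives
$$\sum_{n=1}^ND(v_{n+1},u_n)\le C+CN\ell.$$
The midpoint rule for $D(u_{n+1},u_n)$ approximates $D(v_{n+1},u_n)$ to within $C\ell$. Select the $n\in\{1,\dots,N\}$ with the smallest computed value. Lemma 4 gives $\operatorname{crit}(v_{n+1})^2\le C(1/N+\ell)$. Take $N$ and $1/\ell$ of size $C\varepsilon^{-2}$, and return $u_{n+1}$. ∎

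## 4. Proof of Theorem 1(a)

In this section $\Omega=(0,1)^d$ with $2\le d\le7$. Fix a global minimizer $w^*$. It is used only in the analysis, and no constant depends on it. We work with one level at a time and write
$$E^*=E_i(w^*),\qquad b^*=b_{E^*},\qquad h^*=h_i[w^*].$$

### 4.1 Stability in volume

**Lemma 5.** The function $w^*$ is tame, and $E^*$ solves $h^*$. If $E$ solves $h$ and $\|h-h^*\|_\infty\le s$, then $|E\triangle E^*|\le s$.

*Proof.* Since $F$ is $2L$-Lipschitz, $w^*$ minimizes $\mathrm{TV}(v)+2L\|v-w^*\|$ over $X$. By Lemma 1, $E^*$ solves $2L(1-2\chi_{E^*})$, so it is tame.

By (4) and global minimality, $v=w^*$ minimizes the right side of (4) with $w=w^*$. By Lemma 1, $E^*$ solves $\nabla F(w^*)+L\varphi_{E^*}$. Adding another $L\varphi_{E^*}$ and using (3), we obtain for every $E$
$$\mathcal E_{h^*}(E)-\mathcal E_{h^*}(E^*)\ge L\int_{E\triangle E^*}|\varphi_{E^*}|\ge|E\triangle E^*|^2.$$
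If $E$ solves $h$, the left side is at most $s|E\triangle E^*|$. ∎

### 4.2 Stability in the Lipschitz norm

Call $E\subset\mathbb R^d$ a *$\delta$-minimizer* if $P(E;A)\le P(E';A)+\delta|E\triangle E'|$ whenever $A$ is an open ball and $E\triangle E'\Subset A$. We write $\partial E$ for the support of $|D\chi_E|$. We use three classical results [15, Chapters 21, 26 and 28].

* **Compactness.** A sequence of $\delta_k$-minimizers with $\delta_k\to0$ has a subsequence converging in $L^1_{\rm loc}$ to a $0$-minimizer. The perimeter measures converge weakly, and the boundaries converge locally in the Hausdorff sense.
* **Bernstein theorem.** For $d\le7$, every $0$-minimizer is $\emptyset$, $\mathbb R^d$ or a half-space.
* **Small-excess regularity.** If the limit is a half-space, then in every fixed cylinder centred on its boundary the sets are eventually subgraphs of functions tending to zero in $C^{1,1/4}$.

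Let $B'_r$ denote the ball of radius $r$ about $0$ in $\mathbb R^{d-1}$.

**Lemma 6.** For each $\gamma\in(0,\frac18)$ there is $\delta=\delta(d,\gamma)\in(0,\gamma)$ with the following property. Let $G$ and $E$ be $\delta$-minimizers with $|(E\triangle G)\cap B_1(x)|\le\delta$ for all $x$. Then:

1. $E$ and $G$ agree a.e. near every point at distance more than $\gamma$ from $\partial G$.
2. Each $x\in\partial G$ is the origin of orthonormal coordinates in which, inside $B'_4\times(-4,4)$, the sets $G$ and $E$ are subgraphs of functions with $C^{1,1/4}$ norm at most $\gamma$.

*Proof.* Otherwise take counterexamples with $\delta_k\to0$ and translate the offending points to $0$. Along a subsequence, $G_k$ and $E_k$ converge to the same $0$-minimizer.

If 1 fails, the limit has constant indicator on $B_\gamma(0)$. Convergence of the boundaries then forces $E_k=G_k$ near $0$ for large $k$. If 2 fails, the limit is a half-space with $0$ on its boundary, and small-excess regularity applies to both sequences. Both cases give a contradiction. ∎

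**Lemma 7.** There is $\rho\in(0,1)$ with $\rho\ge1/C$ such that:

1. $\partial E^*$ is empty or a $C^2$ hypersurface of reach at least $\rho$. On $\{|b^*|<\rho\}$, the function $b^*$ is $C^2$ and $|D^2b^*|\le1/\rho$.
2. If $s\le1/C$, $\|h-h^*\|_\infty\le s$, and $E$ solves $h$, then
$$E=\{b^*<f\}\quad\text{a.e.}$$
for some $f:\mathbb R^d\to\mathbb R$ with $\|f\|_\infty+\operatorname{Lip}f\le Cs$.

*Proof.* The reflected extension of a solution of $h$ minimizes $P(E)+\int_Eh$ under compact perturbations in $\mathbb R^d$. To see this, compare in each unit cube and recall that the extension has no perimeter on the faces.

Take $\gamma$ small, depending only on $d$, and take $\delta$ from Lemma 6. Choose $H\le C$ with $H\ge4L+\operatorname{Lip}h^*$. Put $\rho=\delta/H$ and dilate space by $1/\rho$. The forcing terms become $k^*(y)=\rho h^*(\rho y)$ and $k(y)=\rho h(\rho y)$. They satisfy
$$|k|\le\delta,\qquad|k^*|\le\delta,\qquad\operatorname{Lip}k^*\le\delta,\qquad|k-k^*|\le s.$$
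Both dilated sets are therefore $\delta$-minimizers. By Lemma 5, their symmetric difference has volume at most $2^d\rho^{-d}s$ in each unit ball. So Lemma 6 applies when $s\le1/C$.

In one of its charts, let $v$ and $u$ be the graph functions of $E^*$ and $E$. Put $\mathbf a(q)=q/\sqrt{1+|q|^2}$. Variations of the graphs give the weak equations
$$\operatorname{div}\mathbf a(\nabla v)=k^*(y',v),\qquad\operatorname{div}\mathbf a(\nabla u)=k^*(y',u)+e,\qquad\|e\|_\infty\le s.$$
For the second equation, use that $E$ minimizes the energy with forcing $k^*$ plus $s|\cdot\triangle E|$.

*Part 1.* Difference quotients and Schauder estimates [9] give $\|v\|_{C^2(B'_3)}\le C_\Omega\gamma$. Let $b$ be the signed distance to the dilated $E^*$. For small $\gamma$, the dilated boundary thus has reach at least $1$, and $b$ is $C^2$ with $|D^2b|\le1$ on $\{|b|<1\}$. Moreover, $\partial_db\ge\frac12$ on $B_1(0)$ in every chart. Scaling back proves 1.

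*Part 2.* The difference $\omega=u-v$ solves
$$\operatorname{div}(A\nabla\omega)=\theta\omega+e,\qquad A=\int_0^1D\mathbf a(\nabla v+t\nabla\omega)\,dt,\qquad\|\theta\|_\infty\le1.$$
The ellipticity constants and the $C^{1/4}$ norm of $A$ are bounded in terms of $d$. Local boundedness [11, Theorem 4.1] and the interior $C^{1,1/4}$ estimate [9, Theorem 8.32] give
$$\|\omega\|_{C^1(B'_1)}\le C_\Omega\big(\|\omega\|_{L^1(B'_4)}+\|e\|_\infty\big)\le Cs.$$
Here $\|\omega\|_{L^1(B'_4)}$ is the volume of the symmetric difference in the chart. Since $|D^2b|\le1$, the function
$$y'\mapsto b(y',u(y'))=b(y',u(y'))-b(y',v(y'))$$
has $C^1(B'_{1/2})$ norm at most $Cs$.

Every point of $\partial E$ lies within $\gamma$ of $\partial E^*$. Hence $|b|\le Cs$ on $\partial E$, and any two points of $\partial E$ at distance at most $\frac14$ lie over $B'_{1/2}$ in a common chart. So $b|_{\partial E}$ is $Cs$-Lipschitz, where for more distant pairs we use the bound on $|b|$. Extend it to a function $f$ on $\mathbb R^d$ with the same two bounds.

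For $s\le1/C$ we have $|f|<\gamma$ and $\operatorname{Lip}f<\frac12$. In each chart, $b-f$ is then strictly increasing in $y_d$ on $B_1(0)$ and vanishes on the graph of $u$. Hence $E=\{b<f\}$ in $B_{1/2}(0)$. These balls cover $\{|b|\le\gamma\}$. Elsewhere, both sets agree with $E^*$. Scaling back proves 2. ∎

### 4.3 Halving the error with boundedly many guesses

Say that $S$ is *$r$-close* to $E^*$ if $\chi_S=\chi_{E^*}$ a.e. on $\{|b^*|\ge r\}$. Say that $w$ is $r$-close to $w^*$ if this holds at every level.

For $|t|<\rho$, the signed distance to $\{b^*<t\}$ equals $b^*-t$, before truncation. Since signed distances are monotone under inclusion and $E^*$ is tame, $r$-closeness with $r<\rho$ implies
$$\|b_S-b^*\|_\infty\le r,\qquad|S\triangle E^*|\le\kappa r.\tag{6}$$

**Lemma 8.** There are a dyadic $r_0\ge1/C$ and a number $K\le2^{mC}$ with the following property. Let $r\le r_0$ be dyadic and let $w\in X$ be constant on $r^2$-pixels. With one query and $Km\cdot\mathrm{poly}(L/r)$ operations, one can compute at most $K$ *children* in $X$, each constant on $(r/2)^2$-pixels. If $w$ is $r$-close to $w^*$, then some child is $r/2$-close to $w^*$.

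*Proof.* **Smoothing.** Apply Lemma 3 to the $h_i[w]$ with $\ell=r^2$, obtaining sets $U_i$.

Suppose $w$ is $r$-close to $w^*$. Then (6) and (A) give $\|\tilde h_i-h_i[w^*]\|_\infty\le Cr$. By Lemma 7, the solutions $E_i$ in Lemma 3 have the form $\{b^*<f_i\}$, with
$$\|f_i\|_\infty+\operatorname{Lip}f_i\le C_1r.$$
A pixel on which $\chi_{E_i}$ is not constant contains a zero of $b^*-f_i$. Therefore
$$U_i\text{ agrees with }\{b^*<f_i\}\text{ outside }\{|b^*-f_i|\le Cr^2\}.\tag{7}$$

**Guessing.** Let $N$ be the least power of two with $N\ge16\sqrt d\,C_1$. Let $\mathcal G$ be the set of functions that are constant on $(1/N)$-pixels and take values in $\frac r{16}\mathbb Z\cap[-2C_1r,2C_1r]$. Then
$$|\mathcal G|\le(64C_1+1)^{N^d}\le2^C,$$
independently of $r$. Each $f_i$ is uniformly within $r/8$ of a member of $\mathcal G$ on $\Omega$.

For each $(g_1,\dots,g_m)\in\mathcal G^m$, let $S_i$ be the union of the $(r/2)^2$-pixels whose centres $x$ satisfy $b_{U_i}(x)+g_i(x)<0$. The corresponding child has level sets $S_1\cap\dots\cap S_i$. This construction uses neither $w^*$ nor the $f_i$.

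**One guess is right.** Choose $g_i$ with $\|g_i-f_i\|_\infty\le r/8$, and drop the index. We claim that $b_U(x)+g(x)$ has the sign of $b^*(x)$ whenever $|b^*(x)|\ge r/4$.

By (7), $U$ is $2C_1r$-close to $E^*$, so $\|b_U-b^*\|_\infty\le2C_1r$. This proves the claim when $|b^*(x)|>4C_1r$.

Otherwise $|b_U(x)|\le6C_1r$, so $b_U(x)$ is determined by the part of $U$ in $B_{7C_1r}(x)$. In this ball $|f-f(x)|\le7C_1^2r^2$. By (7), within the ball,
$$\{b^*<f(x)-Cr^2\}\subset U\subset\{b^*<f(x)+Cr^2\}.$$
The signed distances from $x$ to the two comparison sets are $b^*(x)-f(x)\pm Cr^2$. For small $r$, both are less than $7C_1r$ in absolute value. Monotonicity gives $|b_U(x)+f(x)-b^*(x)|\le Cr^2$. For a suitable $r_0\ge1/C$ we conclude that
$$|b_U(x)+g(x)-b^*(x)|\le r/8+Cr^2<r/4.$$
This proves the claim.

The pixels have diameter less than $r/4$, so $S_i$ is $r/2$-close to $E_i(w^*)$. Taking intersections preserves this, because $b_{E_j(w^*)}\le b_{E_i(w^*)}$ for $j\le i$. ∎

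### 4.4 Recovering the objective value

A staircase approximation has the wrong perimeter, so one more step is needed.

**Lemma 9.** Let $\tau\le1/C$ be dyadic. From any $w\in X$ that is constant on $\tau^4$-pixels, one can compute a polyhedral $z\in X$ and $\mathrm{TV}(z)$ in $m\cdot\mathrm{poly}(1/\tau)$ operations, such that $J(z)\le J(w^*)+C\tau$ whenever $w$ is $\tau^2$-close to $w^*$.

*Proof.* Use the standard triangulation of the $\tau$-grid. Let $\psi_i$ be the piecewise affine interpolant of $b_{E_i(w)}$, and let $z$ have the level sets $Z_i=\{\psi_i<0\}$. They are nested because interpolation preserves order. Their perimeters can be computed simplex by simplex.

Suppose $w$ is $\tau^2$-close, and drop the index. By (6), the nodal values of $\psi$ are within $\tau^2$ of those of $b^*$. Thus $\|\psi-b^*\|_\infty\le C\tau$ and $|Z\triangle E^*|\le C\tau$. Every simplex meeting $\{\psi=0\}$ lies in $\{|b^*|<\rho/2\}$. On such a simplex, Lemma 7(1) gives $|\nabla\psi-\nabla b^*|\le C\tau$.

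Put $\xi=\zeta(b^*)\nabla b^*$, where $\zeta$ is a smooth cutoff supported in $(-\rho,\rho)$ and equal to $1$ on $[-\rho/2,\rho/2]$. Then $|\operatorname{div}\xi|\le C$, and $\xi\cdot\nu_Z\ge1-C\tau$ on $\Omega\cap\partial^*Z$. By reflection symmetry, the normal component of $\xi$ vanishes on $\partial\Omega$. The divergence theorem gives
$$(1-C\tau)P(Z)\le\int_Z\operatorname{div}\xi\le\int_{E^*}\operatorname{div}\xi+C\tau=P(E^*)+C\tau.$$
Since $P(E^*)\le2L$, we get $P(Z)\le P(E^*)+C\tau$. Sum over the levels and use that $F$ is $2L$-Lipschitz. ∎

### 4.5 The algorithm

Choose a dyadic $\tau$ of size $\varepsilon/C$, so that $\tau^2\le r_0$ and the error in Lemma 9 is at most $\varepsilon$.

1. List all elements of $X$ that are constant on $r_0^2$-pixels, and set $r=r_0$.
2. While $r>\tau^2$, replace each member of the list by its children and halve $r$.
3. Apply Lemma 9 to each member. Evaluate $J$ at the results and return the best one.

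The initial list contains an $r_0$-close function, obtained by sampling the signs of the $b_{E_i(w^*)}$ at pixel centres. By Lemma 8, the list always contains an $r$-close function. By Lemma 9, the output is $\varepsilon$-optimal.

The initial list has $(m+1)^{r_0^{-2d}}\le2^{mC}$ members. There are at most $2\log_2(C/\varepsilon)$ rounds, and each multiplies the length by at most $2^{mC}$. Each generated member costs $m\cdot\mathrm{poly}(L/\varepsilon)$. Since $\varepsilon\le\frac12$, the total is at most $\varepsilon^{-m\,p(L)}$ for a polynomial $p$ depending only on $d$. ∎

## 5. Proof of Theorem 1(b)

Divide $(0,1)$ into $2k+1$ equal intervals, and let $I_1,\dots,I_k$ be the even-numbered ones. Choose a smooth function $z$ with
$$|z|\le1,\qquad z(0)=z(1)=0,\qquad z=(-1)^{j+1}\text{ on }I_j,\qquad|z'|=O(k),\qquad|z''|=O(k^2).$$
Put $F_0(w)=-\int z'(x_1)w$. The divergence theorem gives $J_0:=F_0+\mathrm{TV}\ge0$.

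For $t\in I_1\times\dots\times I_k$, let $w_t$ be the binary function of $x_1$ that starts at $1$ and switches at $t_1,\dots,t_k$. Then $J_0(w_t)=0$.

Choose $O(k)$-Lipschitz functions $0\le\psi_j\le1$ with disjoint supports and $\psi_j=1$ on $I_j$. Put $Aw=(\int\psi_j(x_1)w)_{j\le k}$. Then $|Av-Aw|\le\|v-w\|$, and the points $Aw_t$ fill a cube $Q\subset\mathbb R^k$ of side $1/(2k+1)$. For $y\in Q$ define
$$F_y(w)=F_0(w)-2\varepsilon\big(1-|Aw-y|^2/\varepsilon\big)_+^2.$$
The function $x\mapsto(1-|x|^2)_+^2$ has an $8$-Lipschitz gradient bounded by $2$. So $F_0$ and all $F_y$ satisfy (A) with a constant $O(k^2)$, uniformly in $\varepsilon\le1$. Moreover, $\min(F_y+\mathrm{TV})\le-2\varepsilon$.

There are at least $M=(2(2k+1)\sqrt\varepsilon)^{-k}$ disjoint open balls of radius $\sqrt\varepsilon$ centred in $Q$. Suppose the algorithm makes fewer than $M-1$ queries on $F_0$. Then one of these balls, with centre $y$, contains the image under $A$ of neither a query nor the output.

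On $F_y$ the algorithm receives the same answers and returns the same output. Its objective value is nonnegative, so it is not $\varepsilon$-optimal. Taking $k$ proportional to $\sqrt L$ proves the claim. ∎

## 6. Proof of Theorem 3

We construct a thin band that collapses slowly. A second interface makes the algorithm zigzag, which keeps the radius too small to cut the band. In the limit, half of the band disappears and leaves a cusp.

### 6.1 The instance

Take $\Omega=(0,1)\times(-5,3)$, $W=\{0,1\}$ and $\alpha=1$. The normalization of $|\Omega|$ plays no role here. Choose $u\in C^\infty([0,1])$ that vanishes exactly on $[0,\frac12]$ and satisfies $0\le u'\le\frac12$ and $u'(1)=0$. Put
$$q=-u'/\sqrt{1+u'^2},\qquad p=\sqrt{1-q^2},\qquad G(E)=P(E)-\int_Eq'(x).$$
For $y_+,y_-,t\in[-\frac12,\frac12]$ with $s:=y_+-y_->0$, define
$$E(y_+,y_-,t)=\{y<-3+t+u(x)\}\cup\{y_--u(x)<y<y_++u(x)\}.$$

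Let $N_E(x)$ be the number of jumps of the vertical slice of $\chi_E$ at $x$. Since $q(0)=q(1)=0$, the divergence theorem and slicing give
$$G(E)=\int_{\Omega\cap\partial^*E}(1-q\nu_1)\ge\int_{\Omega\cap\partial^*E}p|\nu_2|=\int_0^1pN_E\,dx.\tag{8}$$
Equality holds exactly when $(\nu_1,|\nu_2|)=(q,p)$ a.e. In particular, every $E(y_+,y_-,t)$ has $G=G_0:=3\int_0^1p$.

**Lemma 10.** Let $E_0=E(y_+,y_-,t)$ and $|E\triangle E_0|\le s^2/400$. Then $G(E)\ge G_0$. If equality holds, $E$ arises from $E_0$ by vertical translations of its three interfaces, and the absolute displacements sum to $|E\triangle E_0|$.

*Proof.* Let $e(x)$ be the $L^1$ distance between the slices of $E$ and $E_0$ at $x$. A slice of $E_0$ has four alternating intervals, each of length at least $s$. Hence $e(x)<s$ implies $N_E(x)\ge3$. By Markov's inequality, $Z=\{e\ge s/2\}$ has measure at most $s/200$, and $\{e>s/4\}$ has measure at most $s/100$.

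Suppose $|Z|>0$. Take an open interval $I\subset(0,1)$ of length $s/80$ that meets $Z$ in positive measure. The essential oscillation of $e$ on $I$ is at least $s/4$. Writing $P_I$ for the perimeter of $E$ in the strip over $I$, we have
$$s/4\le|De|(I)\le P_I+\tfrac32|I|.$$
So $P_I\ge s/5$. Use $1-q\nu_1\ge\frac12$ over $I$, and the estimate in (8) elsewhere. This gives
$$G(E)\ge s/10+G_0-3(|I|+|Z|)>G_0.$$

If $|Z|=0$, then (8) gives $G(E)\ge G_0$. Equality forces $N_E=3$ and $(\nu_1,|\nu_2|)=(q,p)$ a.e. In that case $e(x)$ is the sum of the distances between corresponding jumps. So the three jumps lie in the disjoint strips of vertical half-width $s/2$ around the interfaces of $E_0$.

In each strip, $\nu_2$ has a fixed sign, so $\nu$ equals the normal of the corresponding interface of $E_0$. After shearing that interface flat, $\chi_E$ is independent of $x$ in the strip. The displacement is therefore constant. ∎

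Choose a smooth $\psi(y)\in[0,1]$ with $\psi=1$ for $y\ge-1$ and $\psi=0$ for $y\le-2$. Define
$$s(w)=\int\psi w-c_1,\qquad t(w)=\int(1-\psi)w-c_2,$$
with constants chosen so that these equal $s$ and $t$ on the sets $E(y_+,y_-,t)$. Set
$$F(w)=-\int q'w+f(s(w),t(w)),\qquad f(s,t)=\tfrac14(s+t)^4+\tfrac12(s-t)^2.$$
This functional is smooth and convex and satisfies (A).

### 6.2 The iterates

Write $S=s+t$ and $\eta=|s-t|$. Consider an iterate $E(y_+,y_-,t)$ with $S,\eta>0$ and radius $\Delta\le s^2/400$. Up to a constant, the subproblem objective at $w=\chi_E$ is
$$G(E)-G_0+f_s\cdot(s(w)-s)+f_t\cdot(t(w)-t).$$
Every feasible $w$ satisfies $|s(w)-s|+|t(w)-t|\le\Delta$. The derivative of $f$ in the larger of $s,t$ is $S^3+\eta$. The other derivative is $S^3-\eta$, which is strictly smaller in absolute value.

By Lemma 10, every minimizer is therefore again of the form $E(y_+,y_-,t)$. It decreases the larger of $s,t$ by exactly $\Delta$ and leaves the other unchanged. Moreover, $y_+$ does not increase and $y_-$ does not decrease. If $3S^2\le1$ and $\Delta\le S$, the predicted and actual reductions satisfy
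$$\mathrm{pred}=(S^3+\eta)\Delta,\qquad\mathrm{pred}-\Delta^2\le\mathrm{ared}\le\mathrm{pred}-\tfrac12\Delta^2.\tag{9}$$

Put $M=3/\sigma$. Start with a small $S_0>0$ and
$$\Delta_0=S_0^3,\qquad s_0-t_0=S_0^3/\sqrt2,\qquad y_+=-y_-=s_0/2.$$
We claim that every iteration satisfies
$$0<S\le S_0,\qquad0<\eta\le MS^3,\qquad\Delta\le8(1+M)S^3.\tag{10}$$
For small $S_0$, (10) implies $s,t\ge S/4$, $\Delta\le s^2/400$ and $2\Delta<\Delta_{\max}$. So the preceding description applies.

A rejection preserves (10). If the step is accepted, (9) gives
$$\Delta\le2(1-\sigma)(S^3+\eta)\le2(1+M)S^3.$$
The new values are $S'=S-\Delta$ and $\eta'=|\eta-\Delta|$. For small $S_0$ we have $S'^3\ge(1-1/M)S^3$, so the doubled radius satisfies its bound in (10). There are two cases for $\eta'$.

* If $\Delta\le\eta$, then $\eta'\le MS^3-\Delta\le MS'^3$, provided $3MS_0^2\le1$.
* If $\Delta>\eta$, then $\eta'\le2S^3+(1-\sigma)MS^3=(M-1)S^3\le MS'^3$.

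Finally, all steps are rational multiples of $\Delta_0$, whereas $(s_0-t_0)/\Delta_0$ is irrational. So $\eta'\neq0$. This proves (10). In particular $\mathrm{pred}>0$, so the algorithm never terminates.

By (9), every radius $\Delta\le(1-\sigma)S^3$ is accepted. If $S_n$ stayed bounded away from zero, so would the radii. Infinitely many accepted steps would then each decrease $S_n$ by a fixed amount, which is impossible. Thus $s_n,t_n\to0$, and the monotone parameters $y_\pm$ have a common limit $\bar y$.

### 6.3 The limit

The iterates converge in $L^1$ to the indicator function $\bar w$ of
$$\{y<-3+u(x)\}\cup\{|y-\bar y|<u(x)\},$$
and $\nabla F(\bar w)=-q'$. Each smooth interface has normal $(q,\pm p)$ and curvature $q'$. So the curvature terms in $\delta J(\bar w)$ cancel the gradient terms.

Two of the arcs start at the interior point $(\frac12,\bar y)$, both with unit tangent $(1,0)$. Integration by parts along them leaves
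$$\delta J(\bar w)[\xi]=-2\,\xi_1(\tfrac12,\bar y).$$
Hence $\bar w$ is not stationary. ∎

In this example $\operatorname{crit}(w_n)\to0$, but $J(\bar w)=\lim J(w_n)-1$. Perimeter is lost in the limit, and the criticality measure fails to be lower semicontinuous, which the abstract theory of [16] requires. The uniform almost-minimality of the iterates in Theorem 2 rules out this loss.

## References

1. F. Almgren, J. E. Taylor, L. Wang, *Curvature-driven flows: a variational approach*, SIAM J. Control Optim. 31 (1993).
2. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
3. R. Baraldi, P. Manns, *Domain decomposition for integer optimal control with total variation regularization*, arXiv:2410.15672.
4. R. Baraldi, P. Manns, L. Mösezahl, M. Severitt, *Randomization and performance improvement for integer optimal control with total variation regularization*, arXiv:2608.10624.
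5. Y. Boykov, V. Kolmogorov, *Computing geodesics and minimal surfaces via graph cuts*, ICCV 2003.
6. C. Buchheim, A. Grütering, C. Meyer, *Parabolic optimal control problems with combinatorial switching constraints, Part III: Branch-and-bound algorithm*, arXiv:2401.10018.
7. G. Cristinelli, J. A. Iglesias, D. Walter, *Conditional gradients for total variation regularization with PDE constraints: a graph cuts approach*, arXiv:2310.19777.
8. M. Efendiev, A. Miranville, S. Zelik, *Exponential attractors for a nonlinear reaction-diffusion system in $\mathbb R^3$*, C. R. Acad. Sci. Paris 330 (2000).
9. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
10. L. Gorelick, F. R. Schmidt, Y. Boykov, *Fast trust region for segmentation*, CVPR 2013.
11. Q. Han, F. Lin, *Elliptic Partial Differential Equations*, 2nd ed., AMS, 2011.
12. B. Houska, B. Chachuat, *Global optimization in Hilbert space*, Math. Program. 173 (2019).
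13. S. Leyffer, P. Manns, *Sequential linear integer programming for integer optimal control with total variation regularization*, ESAIM COCV 28 (2022).
14. S. Luckhaus, T. Sturzenhecker, *Implicit time discretization for the mean curvature flow equation*, Calc. Var. PDE 3 (1995).
15. F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge, 2012.
16. P. Manns, *Convergence of trust-region algorithms in metric spaces*, arXiv:2412.11991.
17. P. Manns, A. Schiemann, *On integer optimal control with total variation regularization on multidimensional domains*, SIAM J. Control Optim. 61 (2023).
18. P. Manns, M. Severitt, *On discrete subproblems in integer optimal control with total variation regularization in two dimensions*, arXiv:2403.09213.
19. J. Marko, G. Wachsmuth, *Integer optimal control problems with total variation regularization: optimality conditions and fast solution of subproblems*, ESAIM COCV 29 (2023).
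20. A. S. Nemirovsky, D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.
21. M. Pokotylo, P. Manns, *McCormick relaxations for PDE-constrained optimization on multi-dimensional domains*, arXiv:2609.08614.
22. M. Severitt, P. Manns, *Efficient solution of discrete subproblems arising in integer optimal control with total variation regularization*, INFORMS J. Comput. 35 (2023).
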